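\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem,geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\p}[1]{\left( #1 \right)^{\langle p-1 \rangle}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title[Optimality of $p$-Hardy Weights: A Short Proof]{A Short Proof of the Optimality of $p$-Hardy Weights on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

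\begin{document}

\begin{abstract}
We give a short, self-contained proof of Fischer's theorem that the supersolution construction yields optimal Hardy weights for $p$-Schr\"odinger operators on graphs. One convexity inequality and summation by parts replace the simplified energy, the coarea formula and general criticality theory. The proof treats all $p\in(1,\infty)$ at once and does not need local finiteness. On subsets with infinitely many boundary vertices the original statement is false. We give counterexamples and prove a corrected version there.

\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 39A12; Secondary 26D15, 31C20, 35R02.
\end{abstract}

\maketitle

\section{Introduction}

For $p\in(1,\infty)$, the classical inequality of Hardy and Landau states that
\[
\sum_{n=1}^\infty\abs{\phi(n)-\phi(n-1)}^p\geq\Bigl(\frac{p-1}{p}\Bigr)^p\sum_{n=1}^\infty\frac{\abs{\phi(n)}^p}{n^p}
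\]
whenever $\phi$ has finite support and $\phi(0)=0$. The constant cannot be increased, but the weight as a whole can \cite{FKP23}. A weight which leaves no such room is called \emph{optimal}. This comprises three properties: criticality, null-criticality and optimality near infinity.

In the continuum, optimal weights were constructed from positive supersolutions in \cite{DFP14} for linear operators, and in \cite{DP16,Ver23} for quasilinear ones. The construction was brought to graphs in \cite{KPP18} for $p=2$, and by Fischer \cite[Theorem~2.3]{Fis24} for all $p>1$. His theorem says that, for a $p$-Schr\"odinger operator $H$ and a suitable supersolution $u$, an optimal weight is given by
\[
\frac{Hv}{v^{p-1}},\qquad\text{where } v=u^{(p-1)/p}.
\]

The proof in \cite{Fis24} draws on a good deal of theory. Criticality rests on the two-sided comparison with the simplified energy from \cite{Fis23}, a Stokes formula and a coarea formula, with a further argument for $p>2$. Null-criticality uses the coarea formula again, together with increasing null-sequences built from the comparison and Harnack principles of \cite{Fis22}. Optimality near infinity is derived from a decay theorem modelled on \cite{KP20}.

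Several recent papers return to the subject. For general $p$, Green potentials are treated in \cite{DKP26}, again through coarea estimates, and the half-line is studied in \cite{SW26}. In \cite[Appendix~A]{FN26}, the simplified energy is used to show that null-criticality implies optimality near infinity on every locally summable graph. Closest to our argument is the work of Hake, Keller and Pogorzelski on the case $p=2$, see \cite[Section~3]{HKP26c}. It uses the linear ground state transform, the coarea formula, and criteria for criticality and positive criticality from \cite{HKP26a,HKP26b}.

In the present paper, we prove Fischer's theorem from the definitions. There are two ingredients. The first is that the remainder in Picone's inequality is a gap in Jensen's inequality for $\abs{\cdot}^p$. Two tangent lines bound this gap by an expression which is \emph{linear} in the gradient of the cut-off function (Lemma~\ref{lem:convex}). The second is that sums of such linear expressions can be evaluated by Green's formula (Lemma~\ref{lem:flux}). The resulting identity gives an upper bound, which yields criticality, and a lower bound, which yields null-criticality. Optimality near infinity follows by setting the same test functions to zero on a finite set.

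Several ideas are borrowed. The discrete Picone inequality and its link with convexity are well known \cite{Amg08,FS08,BF14}. Logarithmic cut-offs are used in \cite{PS05,DP16,KPP18,Fis24}. Deducing null-criticality from the infinite energy of $v$, and truncating a null-sequence on a finite set, both occur in \cite{Fis24}. For $p=2$, the paper \cite{HKP26c} contains our cut-off function, the linear bound, the finite flux condition of Theorem~\ref{thm:flux}, and the observation that finite energy of $v$ is incompatible with a constant positive flux. Our contribution is the linear bound for all $p$, and the direct passage from it to the three optimality properties.

One caveat is needed. Fischer's theorem is stated on an arbitrary infinite subset $V$ of the vertex set $X$, and in this generality it is false. It already fails for a coordinate axis in $\ZZ^2$, see Example~\ref{ex:counter}. We prove it as stated when $V=X$, and when $V$ is connected and only finitely many of its vertices have a neighbour outside. For all other connected $V$ we prove two corrected versions.

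The paper is organised as follows. Section~\ref{sec:setting} fixes the notation and states the results. Section~\ref{sec:picone} contains the convexity estimate, and Section~\ref{sec:opti} the proofs of the theorems. Examples and counterexamples are collected in Section~\ref{sec:examples}.

\section{Preliminaries and Main Results}\label{sec:setting}

\subsection{Graphs and Schr\"odinger Operators}
We use the setting of \cite{Fis24}. Throughout,
\[
p\in(1,\infty),\qquad q:=\frac{p}{p-1},\qquad \p{a}:=\abs{a}^{p-1}\operatorname{sgn}(a).
\]
Let $X$ be countably infinite, and let $b\colon X\times X\to[0,\infty)$ be symmetric with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$ for all $x$. The pair $\{x,y\}$ is an \emph{edge}, written $x\sim y$, if $b(x,y)>0$. The symbol $\sum_{xy}$ denotes a sum in which every edge occurs once. We also fix a measure $m\colon X\to(0,\infty)$ and a potential $c\colon X\to\RR$.

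For $V\subseteq X$, let $C(V)$ consist of the real functions on $X$ which vanish outside $V$, and $C_c(V)$ of those which also have finite support. We write $\nabla_{x,y}f:=f(x)-f(y)$ and $f_\pm:=\max\{\pm f,0\}$. The space $F(V)$ consists of all $f\in C(X)$ with
\[
\sum_{y\in X}b(x,y)\abs{f(y)}^{p-1}<\infty,\qquad x\in V.
\]
Since $b(x,\cdot)$ is summable, one may equally put $\nabla_{x,y}f$ in place of $f(y)$ here. For $f\in F(V)$ and $x\in V$, the \emph{$p$-Laplacian} and the \emph{$p$-Schr\"odinger operator} are
\[
Lf(x):=\frac1{m(x)}\sum_{y\in X}b(x,y)\p{\nabla_{x,y}f},\qquad
Hf:=Lf+\frac cm\p{f}.
\]
The operator with potential $q^{p-1}c$ in place of $c$ is denoted by $\tilde H$. Restricting the sum in $L$ to $y\in V$ gives the $p$-Laplacian $L_V$ of the induced subgraph. For $f\in F(V)\cap C(V)$ we have on $V$
\begin{equation}\label{eq:boundary}
Lf=L_Vf+\frac dm\p{f},\qquad\text{where } d(x):=\sum_{y\in X\setminus V}b(x,y).
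\end{equation}

\subsection{Energy Functionals}
For $\phi\in C_c(X)$ and $W\in C(X)$, put
\[
h(\phi):=\sum_{xy}b(x,y)\abs{\nabla_{x,y}\phi}^p+\sum_{X}c\abs{\phi}^p,\qquad
W_p(\phi):=\sum_X W\abs{\phi}^p.
\]
\emph{Green's formula} reads
\begin{equation}\label{eq:green}
\sum_X (Lf)\phi\, m=\sum_{xy}b(x,y)\p{\nabla_{x,y}f}\nabla_{x,y}\phi,\qquad f\in F(X),\ \phi\in C_c(X).
\end{equation}
It follows by pairing the terms $(x,y)$ and $(y,x)$ in the absolutely convergent double sum on the left.

Let $V$ be connected and $h\geq0$ on $C_c(V)$. Then $h$ is \emph{subcritical} in $V$ if $h\geq W_p$ on $C_c(V)$ for some $0\lneq W\in C(V)$, and \emph{critical} in $V$ otherwise. In the critical case, an \emph{Agmon ground state} is a function $v\in F(V)\cap C(V)$ with $v>0$ and $Hv=0$ on $V$, such that every $0\leq z\in F(V)\cap C(V)$ with $Hz\geq0$ on $V$ is a multiple of $v$. It always exists, see \cite[Theorem~3.3]{Fis24}, but we will verify these properties directly. The same notions apply to $h-W_p$, the functional with potential $c-W$.

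\begin{definition}\label{def:optimal}
A function $0\lneq W\in C(V)$ is an \emph{optimal $p$-Hardy weight} for $h$ in $V$ if the following hold.
\begin{enumerate}[label=(\roman*)]
\item \emph{Criticality:} $h-W_p$ is critical in $V$.
\item \emph{Null-criticality:} its Agmon ground state $v$ satisfies $\sum_V Wv^p=\infty$.
\item \emph{Optimality near infinity:} there are no $\lambda>0$ and finite $K\subseteq V$ with $h-W_p\geq\lambda W_p$ on $C_c(V\setminus K)$.
\end{enumerate}
\end{definition}

\subsection{Main Results}
A function $u$ is \emph{proper} on $V$ if $u>0$ on $V$ and $V\cap u^{-1}(J)$ is finite for every compact $J\subseteq(0,\infty)$. It has \emph{bounded oscillation} on $V$ if the ratios $u(x)/u(y)$ over neighbours $x,y\in V$ are bounded.

\begin{theorem}[Optimal Hardy weights]\label{thm:main}
Let $V\subseteq X$ be infinite and connected. Let $u\in F(V)\cap C(V)$ be proper and of bounded oscillation on $V$, with $\tilde Hu\geq0$ on $V$. Assume that $Lu\in\ell^1(V,m)$ and that
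\begin{enumerate}[label=(\alph*)]
\item $u$ has a maximum on $V$, or $Lu\leq0$ on $V\cap\{u>S\}$ for some $S>0$;
\item $u$ has a minimum on $V$, or $Lu\geq0$ on $V\cap\{u<I\}$ for some $I>0$.
\end{enumerate}
If infinitely many vertices of $V$ have a neighbour outside $V$, assume also that
\begin{enumerate}[label=(B\arabic*)]
\item $\sum_V d\,u^{p-1}<\infty$;
\item $u$ is unbounded, or $u$ is bounded away from $0$ on $V\cap\{d>0\}$.
\end{enumerate}
Then $wm$ is an optimal $p$-Hardy weight for $h$ in $V$, where
\[
w:=\frac{H(u^{(p-1)/p})}{u^{(p-1)^2/p}}\quad\text{on }V.
\]
The conclusion holds without \textup{(B1)} and \textup{(B2)} if the summability condition, \textup{(a)} and \textup{(b)} are imposed on $L_Vu$ instead of $Lu$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
Conditions (B1) and (B2) are absent from \cite[Theorem~2.3]{Fis24}. Example~\ref{ex:counter} shows that neither can be omitted. Both are automatic if $V\cap\{d>0\}$ is finite, as it is in all the examples of \cite{Fis24}. Connectedness of $V$ is implicit there: it is needed for a unique ground state, and it is assumed in the two propositions which make up the proof. The original statement also assumes local finiteness, subcriticality of $h$, and $u\in\ell^{p-1}(V,c_-)$. We do not have to assume these.
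\end{remark}

Bounded oscillation serves only to make the flux of $u$ through one level finite, and only one of (a) and (b) is used. The proof therefore gives the following more general result.

\begin{theorem}[Finite flux suffices]\label{thm:flux}
Let $V\subseteq X$ be infinite and connected. Let $u\in F(V)\cap C(V)$ be proper on $V$, with $\tilde Hu\geq0$ on $V$ and $L_Vu\in\ell^1(V,m)$. Suppose that for some $t>0$
\begin{equation}\label{eq:g}
g:=\sum_{\substack{x,y\in V\\ u(y)\leq t<u(x)}}b(x,y)(\nabla_{x,y}u)^{p-1}\in(0,\infty),
\end{equation}
and
\begin{equation}\label{eq:sign}
L_Vu\leq0\ \text{ on }V\cap\{u>t\}\qquad\text{or}\qquad L_Vu\geq0\ \text{ on }V\cap\{u\leq t\}.
\end{equation}
Then $wm$, with $w$ as above, is an optimal $p$-Hardy weight for $h$ in $V$.
\end{theorem}

\section{The Remainder in Picone's Inequality}\label{sec:picone}

Let $\Phi:=\abs{\cdot}^p$ and $\gamma:=\min\{1,p-1\}$. The derivative $\Phi'$ is $\gamma$-H\"older continuous on $[-1,2]$, and we denote its H\"older constant there by $C$. For $0<\theta\leq1$ and $s,t\in\RR$, set
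\[
R_\theta(s,t):=\abs{s-\theta t}^p-(1-\theta)^{p-1}\bigl(\abs s^p-\theta\abs t^p\bigr).
\]

\begin{lemma}[Convexity estimate]\label{lem:convex}
We have $R_\theta(s,t)\geq0$, with equality only if $s=t$. If $s,t,\epsilon\in[0,1]$ and $\theta\abs{s-t}\leq\epsilon(1-\theta)$, then
\[
R_\theta(s,t)\leq C\epsilon^\gamma(1-\theta)^{p-1}\abs{s-t}.
\]
\end{lemma}

\begin{proof}
For $\theta=1$ we have $R_1(s,t)=\abs{s-t}^p$, and both claims are clear. For $\theta<1$, define $r$ by $s=(1-\theta)r+\theta t$. Then
\[
R_\theta(s,t)=(1-\theta)^{p-1}G,\qquad G:=(1-\theta)\Phi(r)+\theta\Phi(t)-\Phi(s),
\]
so the first claim is the strict convexity of $\Phi$. Bounding $\Phi(s)$ from below by the tangents at $r$ and at $t$, and using $(1-\theta)(r-s)=\theta(s-t)$, we get
\[
G\leq(1-\theta)\Phi'(r)(r-s)+\theta\Phi'(t)(t-s)=\theta(s-t)\bigl(\Phi'(r)-\Phi'(t)\bigr).
\]
The assumptions of the second claim give $\abs{r-s}\leq\epsilon$, whence $r\in[-1,2]$, and $\abs{r-t}=\abs{s-t}/(1-\theta)\leq\epsilon/\theta$. Thus $G\leq C\theta^{1-\gamma}\epsilon^\gamma\abs{s-t}\leq C\epsilon^\gamma\abs{s-t}$.
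\end{proof}

\begin{lemma}[Picone's identity]\label{lem:picone}
Let $z\in F(X)$ be strictly positive, and label each edge so that $z(x)\geq z(y)$. Then, for $\phi\in C_c(X)$,
\[
h(\phi)-\sum_X\frac{Hz}{z^{p-1}}\abs\phi^pm
=\sum_{xy}b(x,y)\,z(x)^p\,R_{z(y)/z(x)}\Bigl(\frac{\phi(x)}{z(x)},\frac{\phi(y)}{z(y)}\Bigr).
\]
\end{lemma}

\begin{proof}
The potential cancels on the left. By \eqref{eq:green}, what remains is
\[
\sum_{xy}b(x,y)\Bigl(\abs{\nabla_{x,y}\phi}^p-(\nabla_{x,y}z)^{p-1}\,\nabla_{x,y}\frac{\abs\phi^p}{z^{p-1}}\Bigr).
\]
Now take the factor $z(x)^p$ out of each bracket.
\end{proof}

\section{Optimal Hardy Weights}\label{sec:opti}

Until the proof of Theorem~\ref{thm:main}, we work under the assumptions of Theorem~\ref{thm:flux}. We may suppose that
\[
V=X\qquad\text{and}\qquad t=1.
\]
Indeed, pass to the induced graph on $V$ with potential $c+d$. Its $p$-Laplacian is $L_V$. By \eqref{eq:boundary}, this changes neither $H$ on $F(V)\cap C(V)$ nor $h$ on $C_c(V)$, and it increases $\tilde Hu$ by $(q^{p-1}-1)du^{p-1}/m\geq0$. Then replace $u$ by $u/t$, which leaves $w$ unchanged.

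We write
\[
v:=u^{1/q},\qquad W:=wm=\frac{mHv}{v^{p-1}},\qquad Q:=h-W_p.
\]
Note that $v^p=u^{p-1}$, and that $v\in F(X)$ because $v\leq1+u$.

\subsection{Supersolution Construction}

\begin{lemma}\label{lem:positive}
We have $W\geq0$ and $\sum_Xc_-v^p<\infty$.
\end{lemma}

\begin{proof}
Bernoulli's inequality says that $1-a^q\leq q(1-a)$ for $a>0$. With $a=v(y)/v(x)$, it gives
\begin{equation}\label{eq:bernoulli}
\p{\nabla_{x,y}u}\leq q^{p-1}v(x)\p{\nabla_{x,y}v},\qquad x,y\in X.
\end{equation}
Summing against $b(x,y)$ and adding the potential, we obtain $0\leq\tilde Hu\leq q^{p-1}vHv$. Moreover, $\tilde Hu\geq0$ implies $q^{p-1}c_-v^p\leq m\abs{Lu}$, which is summable.
\end{proof}

\subsection{Flux Formula}
Label each edge so that $u(x)\geq u(y)$, and attach to it the numbers
\[
\theta:=\frac{v(y)}{v(x)}\in(0,1],\qquad
j(x,y):=b(x,y)(\nabla_{x,y}u)^{p-1}=b(x,y)v(x)^p(1-\theta^q)^{p-1}.
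\]
For $n\in\NN$, define
\[
\tau_n^\pm:=\min\Bigl\{1,\frac{(\log v)_\pm}{n}\Bigr\},\qquad
\eta_n:=1-\tau_n^+-\tau_n^-=\Bigl(1-\frac{\abs{\log v}}n\Bigr)_+ .
\]
These functions take values in $[0,1]$, and $\tau_n^\pm\to0$ and $\eta_n\nearrow1$ pointwise. Since $u$ is proper, $\eta_n\in C_c(X)$. All three are $(1/n)$-Lipschitz functions of $\log v$. As $\theta\log(1/\theta)\leq1-\theta$, we have on every edge
\begin{equation}\label{eq:lip}
\theta\abs{\nabla_{x,y}f}\leq\frac{1-\theta}{n},\qquad f\in\{\eta_n,\tau_n^+,\tau_n^-\}.
\end{equation}

\begin{lemma}[Flux formula]\label{lem:flux}
With $X_+:=\{u>1\}$ and $X_-:=\{u\leq1\}$, we have
\[
J_n^\pm:=\sum_{xy}j(x,y)\abs{\nabla_{x,y}\tau_n^\pm}=g\mp\sum_{X_\pm}(Lu)\eta_n m.
\]
In particular, $g\leq J_n^++J_n^-\leq 2g+\sum_X\abs{Lu}m$ for all $n$.
\end{lemma}

\begin{proof}
Since $\pm\tau_n^\pm$ is a non-decreasing function of $u$, and $\tau_n^\pm=1_{X_\pm}-\eta_n1_{X_\pm}$,
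\[
\abs{\nabla_{x,y}\tau_n^\pm}=\pm\nabla_{x,y}1_{X_\pm}\mp\nabla_{x,y}(\eta_n1_{X_\pm}).
\]
Multiply by $j(x,y)$ and sum over the edges. The first term gives $g$ by \eqref{eq:g}, and the second is evaluated by \eqref{eq:green}. The upper bound is then immediate. By \eqref{eq:sign}, one of the two non-negative numbers $J_n^\pm$ is at least $g$.
\end{proof}

\subsection{Criticality}
Our test functions are $\phi_n:=v\eta_n\in C_c(X)$. They increase pointwise to $v$.

\begin{proposition}[Criticality]\label{prop:crit}
We have $Q\geq0$ on $C_c(X)$ and $Q(\phi_n)\to0$. The functional $Q$ is critical with Agmon ground state $v$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:picone} with $z=v$ and Lemma~\ref{lem:convex} give $Q\geq0$. By \eqref{eq:lip}, the upper bound of Lemma~\ref{lem:convex} applies to $\eta_n(x),\eta_n(y)$ with $\epsilon=1/n$. Since $1-\theta\leq1-\theta^q$,
\[
Q(\phi_n)\leq\frac C{n^\gamma}\sum_{xy}b(x,y)v(x)^p(1-\theta)^{p-1}\abs{\nabla_{x,y}\eta_n}
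\leq\frac C{n^\gamma}\bigl(J_n^++J_n^-\bigr),
\]
which tends to $0$ by Lemma~\ref{lem:flux}. If $Q\geq W'_p$ with $W'\geq0$, then $W'(x)\phi_n(x)^p\leq Q(\phi_n)\to0$ for every $x$, so $W'=0$. Hence $Q$ is critical.

By definition, $Hv=wv^{p-1}$. Let $0\lneq z\in F(X)$ satisfy $Hz\geq wz^{p-1}$. If $z$ vanished at a vertex, this inequality would force it to vanish at all neighbours, so $z>0$ by connectedness. In Lemma~\ref{lem:picone} for $z$ and $\phi_n$, the left-hand side is at most $Q(\phi_n)$. Thus each of the non-negative terms on the right tends to $0$. By the equality case of Lemma~\ref{lem:convex}, the function $v/z$ takes the same value at both ends of every edge, so it is constant.
\end{proof}

\subsection{Null-criticality}

\begin{proposition}[Null-criticality]\label{prop:null}
We have $\sum_XWv^p=\infty$. In particular, $W\neq0$.
\end{proposition}

\begin{proof}
Adding $(1-\theta)\abs{\nabla_{x,y}\tau_n^\pm}\leq1-\theta$ to \eqref{eq:lip} gives $\abs{\nabla_{x,y}\tau_n^\pm}\leq2(1-\theta)$. With \eqref{eq:bernoulli} and $v(x)(1-\theta)=\nabla_{x,y}v$, this yields
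\[
j(x,y)\abs{\nabla_{x,y}\tau_n^\pm}\leq2q^{p-1}\,b(x,y)\abs{\nabla_{x,y}v}^p.
\]
The left-hand side tends to $0$ on each edge. If the right-hand side were summable, dominated convergence would give $J_n^\pm\to0$, contradicting $J_n^++J_n^-\geq g>0$. Therefore $\sum_{xy}b(x,y)\abs{\nabla_{x,y}v}^p=\infty$. Since $W\geq0$ and $0\leq\phi_n\leq v$,
\[
\sum_XWv^p\geq W_p(\phi_n)=h(\phi_n)-Q(\phi_n)
\geq\sum_{xy}b(x,y)\abs{\nabla_{x,y}\phi_n}^p-\sum_Xc_-v^p-Q(\phi_n).
\]
The first term on the right tends to $\infty$ by Fatou's lemma. The other two are bounded by Lemma~\ref{lem:positive} and Proposition~\ref{prop:crit}.
\end{proof}

\subsection{Optimality Near Infinity}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Only part (iii) of Definition~\ref{def:optimal} remains. Let $K$ be finite and $\psi_n:=1_{X\setminus K}\phi_n$. Passing from $\phi_n$ to $\psi_n$ affects only the terms of $Q$ which involve a vertex of $K$, so
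\[
Q(\psi_n)\leq Q(\phi_n)+\sum_{x\in K}\Bigl(\abs{c(x)-W(x)}v(x)^p+\sum_{y\in X}b(x,y)v(y)^p\Bigr).
\]
The sum is finite, because $v^p=u^{p-1}$ and $u\in F(X)$. Hence $Q(\psi_n)$ stays bounded, whereas $W_p(\psi_n)\nearrow\sum_{X\setminus K}Wv^p=\infty$ by Proposition~\ref{prop:null}. Thus $Q\geq\lambda W_p$ fails on $C_c(X\setminus K)$ for every $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the assumptions of Theorem~\ref{thm:flux}. Let $\inf_Vu<t<\sup_Vu$. Then $g>0$, as $V$ is connected. If $\kappa$ bounds the ratios $u(x)/u(y)$ over neighbours in $V$, then each edge in \eqref{eq:g} has both ends in the finite set $\{t/\kappa\leq u\leq\kappa t\}$. So $g<\infty$.

If $u$ is unbounded, then (a) gives $Lu\leq0$ on $V\cap\{u>t\}$ for all large $t$. If $u$ is bounded, then $\inf_Vu=0$, since $V$ is infinite and $u$ is proper. In this case (b) gives $Lu\geq0$ on $V\cap\{u\leq t\}$ for all small $t$. This completes the proof if $V=X$, and likewise if the assumptions are made on $L_Vu$.

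Otherwise we pass from $L$ to $L_V$ by \eqref{eq:boundary}, recalling that (B1) and (B2) hold trivially if $V\cap\{d>0\}$ is finite. By (B1), we have $L_Vu\in\ell^1(V,m)$. For unbounded $u$, condition \eqref{eq:sign} follows from $L_Vu\leq Lu$. For bounded $u$, it follows from (B2), which gives $L_Vu=Lu$ on $V\cap\{u\leq t\}$ for small $t$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[$\NN$]
Take the standard line graph on $X=\NN_0$ with $m=1$ and $c=0$, and let $V=\NN$ and $u(n)=n$. Then $Lu=0$ on $V$, and only the vertex $1$ has a neighbour outside $V$. By Theorem~\ref{thm:main}, the weight of \cite{FKP23},
\[
w(n)=\bigl(1-(1-1/n)^{1/q}\bigr)^{p-1}-\bigl((1+1/n)^{1/q}-1\bigr)^{p-1},
\]
is optimal, as was first shown in \cite{Fis24}.
\end{example}

\begin{example}[Graphs which are not locally finite]
Let $V=X$ be connected and $c=0$. Suppose that $u>0$ vanishes at infinity and that $0\leq Lu\in\ell^1(X,m)$. For $0<t<\max u$, the set $\{u>t\}$ is finite and non-empty, so \eqref{eq:g} holds and Theorem~\ref{thm:flux} applies. In particular, every Green's function of $L$ which vanishes at infinity yields an optimal weight, whether or not the graph is locally finite.
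\end{example}

\begin{example}[A line in $\ZZ^2$: the boundary conditions are needed]\label{ex:counter}
Let $p=2$, $m=1$ and $c=0$. Take $X=\ZZ^2$ with $b(x,y)=1$ for nearest neighbours and $b(x,y)=0$ otherwise, and identify $V=\ZZ\times\{0\}$ with $\ZZ$. Then $d=2$ on $V$. For $f\in C(V)$ and $\phi\in C_c(V)$,
\[
\tilde Hf(k)=Hf(k)=Lf(k)=4f(k)-f(k-1)-f(k+1),\qquad h(\phi)\geq2\sum_V\phi^2.
\]
So $V$ is connected and locally finite, and $h$ is subcritical in $V$. Both functions below are proper and of bounded oscillation on $V$, and both satisfy all assumptions of \cite[Theorem~2.3]{Fis24}.
\begin{enumerate}[label=(\arabic*)]
\item Let $u(k)=a^k$ with $a=2+\sqrt3$. Since $a+a^{-1}=4$, we have $Lu=0$ on $V$, and
\[
w=4-a^{1/2}-a^{-1/2}=4-\sqrt6<2.
\]
Hence $h-w_p$ is not critical. Here (B2) holds and (B1) fails.
\item Let $u(k)=2^{-\abs k}$. Then $Lu(0)=3$ and $Lu(k)=\frac32u(k)$ for $k\neq0$. Thus $0\leq Lu\in\ell^1(V,m)$, and $u$ has a maximum. However,
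\[
w(k)=4-\frac3{\sqrt2}<2,\qquad k\neq0,
\]
so $w$ is not optimal near infinity. Moreover, $\sum_Vwu<\infty$. Here (B1) holds and (B2) fails.
\end{enumerate}
The reason is that $u$ drops to $0$ along the edges leaving $V$, and bounded oscillation on $V$ says nothing about these edges.
\end{example}

\end{document}
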